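\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fp}{\mathfrak p}
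\newcommand{\fq}{\mathfrak q}
\newcommand{\fL}{\mathfrak L}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bu}{\mathbf u}
\newcommand{\bk}{\mathbf k}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Rado and Roth criteria over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $h$ be a polynomial of degree $d\ge 2$ over the ring of integers of a number field. We determine when the equation $a_1h(x_1)+\cdots+a_sh(x_s)=b$ is partition regular, and when it is density regular, both over the integers and over the prime elements of the field. We require $s>\min\{2^d,d^2+d\}$, irrespective of the field, so five variables suffice for quadratics. The proof counts solutions with constants that depend on $h$ only through its degree and leading coefficient. This uniformity also yields a criterion for partition regularity over any ring of $S$-integers, including the field itself, with $h$ a polynomial in any number of variables.
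\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Rado \cite{Rad1933} proved that every finite colouring of $\N$ admits a monochromatic solution to $a_1x_1+\cdots+a_sx_s=0$ if and only if the non-zero integers $a_i$ satisfy
\begin{equation}\label{rado}
\sum_{i\in I}a_i=0\quad\text{for some non-empty } I\subseteq\{1,\ldots,s\}.
\end{equation}
For $s\ge3$, Roth \cite{Rot1954} showed that every set of positive density contains a non-constant solution precisely when all of the coefficients sum to zero. The linear theory is not tied to the rational integers. Rado \cite{Rad1943} extended his criterion to subrings of $\mathbb C$, and much more general rings are treated by Byszewski and Krawczyk \cite{BK}.

Over $\Z$, there is now a comparable theory for equations
\begin{equation}\label{main}
a_1h(x_1)+\cdots+a_sh(x_s)=b
\end{equation}
in sufficiently many variables. Browning and Prendiville \cite{BP} obtained Roth's criterion for five squares, and Chow \cite{Chow} obtained it for powers of primes. Chow, Lindqvist and Prendiville \cite{CLP} established Rado's criterion for $d$th powers. Chapman and Chow then dealt with arbitrary $h\in\Z[x]$, first over the integers \cite{CC1} and then over the primes \cite{CC2}.

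Less is known about non-linear equations over number fields. Sun \cite{Sun} found solutions to certain quadratic equations over $\Z[i]$ in which two of the variables share a colour, and Farhangi and Magner \cite{FM} studied the equations $ax+by=cw^mz^n$. To our knowledge, the problem of classifying the regular equations \eqref{main} has remained open for every field other than $\Q$, even for $h(x)=x^2$. It cannot be solved by restricting the variables to $\Z$. For instance, the equation
\begin{equation}\label{example}
x_1^2+ix_2^2=(1+i)x_3^2+x_4^2+x_5^2
\end{equation}
satisfies \eqref{rado}, but all of its rational solutions have $x_2^2=x_3^2$. In this paper we give the classification for all number fields, in a number of variables which does not depend on the field.

Let $K$ be a number field of degree $n$, with ring of integers $\cO$, and let $\cO_\fp$ be the completion of $\cO$ at a non-zero prime ideal $\fp$. Let $\cP$ be the set of prime elements of $\cO$. We write $[X]$ for the set of elements of $\cO$ whose conjugates all have absolute value at most $X$. Throughout, $\cX$ denotes either $\cO$ or $\cP$.

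A solution to \eqref{main} is \emph{non-trivial} if the values $h(x_i)$ are distinct. When working over $\cP$, we also ask that no two of the $x_i$ be associates. The equation is \emph{partition regular} over a set if every finite colouring of that set has a non-trivial monochromatic solution. It is \emph{density regular} over $\cX$ if it has a non-trivial solution in every $A\subseteq\cX$ with
\[
\limsup_{X\to\infty}\frac{|A\cap[X]|}{|\cX\cap[X]|}>0.
\]
Put
\[
s_0(d)=\min\{2^d,\ d^2+d\}+1,\qquad a=a_1+\cdots+a_s.
\]

\begin{thm}\label{thmA}
Let $h\in\cO[x]$ have degree $d\ge2$, and let $s\ge s_0(d)$. Let $a_1,\ldots,a_s\in\cO$ be non-zero, and let $b\in\cO$.
\begin{enumerate}
\item[(PR)] Equation \eqref{main} is partition regular over $\cO$ if and only if \eqref{rado} holds and $ah(x)-b$ has a zero in $\cO_\fp$ for every $\fp$. It is partition regular over $\cP$ if and only if \eqref{rado} holds and $ah(x)-b$ has a zero in $\cO_\fp^\times$ for every $\fp$.
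\item[(DR)] Over either $\cO$ or $\cP$, Equation \eqref{main} is density regular if and only if $a=b=0$.
\end{enumerate}
\end{thm}

In particular, \eqref{example} is partition regular over the Gaussian integers.

\begin{remark}
For $K=\Q$ these criteria are those of Chapman and Chow \cite{CC1,CC2}, who work with positive variables and need slightly fewer of them when $d$ is large. The bound $2^d+1$ is the one obtained by Birch \cite{Bir} for Waring's problem in number fields.
\end{remark}

Our second theorem permits denominators, and allows $h$ to have several variables. It appears to be new even when $K=\Q$. For any set $S$ of prime ideals, possibly empty or infinite, let $\cO_S=\{x\in K:\ord_\fp x\ge0\text{ for all }\fp\notin S\}$.

\begin{thm}\label{thmB}
Let $h$ be a polynomial over $\cO$ in $m$ variables, of total degree $d\ge2$. Let $s$, $a_i$ and $b$ be as in Theorem \ref{thmA}. Then
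\[
a_1h(\bx_1)+\cdots+a_sh(\bx_s)=b
\]
is partition regular over $\cO_S^m$ if and only if \eqref{rado} holds and $ah-b$ has a zero in $\cO_\fp^m$ for every $\fp\notin S$, with $b=0$ in the case $a=0$.
\end{thm}

The last proviso is automatic unless $\cO_S=K$. As an illustration, $x_1^2-x_2^2=x_3^2+x_4^2+x_5^2+3$ is partition regular over $\Q$ and over the Gaussian primes, but not over $\Z$.

Both theorems follow from a counting result. Write $L=1$ if $\cX=\cO$, and $L=\log X$ if $\cX=\cP$. We call $z\in\cO$ \emph{admissible} for a modulus if either $\cX=\cO$, or $\cX=\cP$ and $z$ is coprime to that modulus.

\begin{thm}\label{thmC}
Fix $K$, $d\ge2$, $s\ge s_0(d)$, and non-zero $\ell,a_1,\ldots,a_s\in\cO$. Given $r\in\N$ and $\delta>0$, there exist $Q\in\N$ and $c>0$ such that the following statements hold for every $h\in\cO[x]$ of degree $d$ and leading coefficient $\ell$, once $X$ is large in terms of $h$ and the other data.
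\begin{enumerate}
\item[(PR)] Suppose that \eqref{rado} holds, and that $Q\mid h(z)$ for some $z\in\cO$ admissible for $Q$. Then every $r$-colouring of $\cX\cap[X]$ has at least $cX^{n(s-d)}L^{-s}$ non-trivial monochromatic solutions to
\begin{equation}\label{homog}
a_1h(x_1)+\cdots+a_sh(x_s)=0.
\end{equation}
\item[(DR)] Suppose that $a=0$. Then every $A\subseteq\cX\cap[X]$ with $|A|\ge\delta X^n/L$ contains at least $cX^{n(s-d)}L^{-s}$ non-trivial solutions to \eqref{homog}.
\end{enumerate}
\end{thm}

The point is that $Q$ is chosen before $h$. In proving Theorem \ref{thmB}, we apply (PR) to a polynomial which depends on $Q$ and which need not have zeros in all completions.

\subsection*{Methods}
We use Green's transference principle \cite{Gre1}, following \cite{BP,CLP}, to replace the variables indexed by $I$ with linear ones. The other variables are confined to a polynomial Bohr set, and the colours of the two groups of variables are matched by Prendiville's cleaving argument \cite{Pre}. We take two further ideas from Chapman and Chow \cite{CC1,CC2}. The first is to put the two groups in different residue classes on which the increments of $h$ have the same divisibility. The second is to bound the density of the Bohr set independently of those classes.

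To carry this out over $\cO$, we attach to each residue class the ideal generated by the Taylor coefficients of $h$ on it. This ideal, which need not be principal, replaces the auxiliary polynomials of Lucier \cite{Luc}. Fourier analysis on it gives estimates that are independent of the lower coefficients of $h$. We estimate exponential sums one place at a time, which keeps the number of variables independent of $K$. Primes are majorised by a sieve weight, as in \cite{GT06}, and all information about their actual distribution comes from a theorem of Kai \cite{Kai}.

\subsection*{Organisation}
In \S\ref{sec2} we prove that our conditions are necessary, and reduce their sufficiency to Theorem \ref{mixed}. The residue classes and weights are chosen in \S\ref{sec3}. Their exponential sums are estimated in \S\ref{sec4}, leading to Fourier decay in \S\ref{sec5} and a restriction estimate in \S\ref{sec6}. In \S\ref{sec7} we deduce Theorem \ref{mixed} from a lower bound for Bohr sets, which is proved in \S\ref{sec8}.

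\subsection*{Notation}
Let $V=K\otimes\R=\prod_{v\mid\infty}K_v$, let $n_v=[K_v:\R]$, and put $|x|=\max_v|x_v|$. Lebesgue measure on $V$ is scaled so that $\cO$ has covolume $1$. We write $e(t)=e^{2\pi it}$ and $e_K(x)=e(\Tr x)$, and $\|t\|$ is the distance from $t\in\R$ to $\Z$. Ideals are non-zero, and $\Nm$ is the absolute norm. Let $\varphi(\fq)$ be the number of admissible classes modulo $\fq$.

For an ideal $\fL$, let $\fL^*=\{\gamma\in K:\Tr(\gamma\fL)\subseteq\Z\}$, and give $\T_\fL=V/\fL^*$ its Haar probability measure. Multiplication by a non-zero element of $\cO$ preserves this measure. For finitely supported $f:\fL\to\mathbb C$, put
\[
\hat f(\alpha)=\sum_{m\in\fL}f(m)e_K(\alpha m)\qquad(\alpha\in\T_\fL).
\]
A \emph{cutoff} is a smooth, compactly supported function $\Phi(t)=\prod_v\Phi_v(t_v)$ on $V$ with $\Phi_v\ge0$.

Implied constants may depend on $K,d,\ell,a_1,\ldots,a_s,r,\delta$, on the cutoffs, and on exponents such as $\eps$ and $p$. They never depend on the lower coefficients of $h$, or on the parameter $w$ and the residue classes of \S\ref{sec3}. We always take $X$ large in terms of all of these data, and $o(1)$ refers to $X\to\infty$.

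\section{Preliminaries}\label{sec2}

\subsection{Useful ingredients}
We use three elementary facts without comment. A non-zero $x$ in an ideal $\fa$ has $|x|\ge(\Nm\fa)^{1/n}$, so $|\fa\cap[X]|\ll1+X^n/\Nm\fa$. By the unit theorem, an ideal has $O((\log X)^n)$ generators in $[X]$. Consequently, a non-zero element of $[X]$ has $O(X^\eps)$ divisors in $[X]$.

We begin with Weyl's inequality, in a form contained in \cite[Proposition 4.3]{GT12}, and with Hua's bound for complete sums \cite{Hua}.

\begin{lemma}\label{weyl}
Let $0<\eta<1/2$, and let $P$ be a real polynomial of degree at most $d$ in which $t^d$ has coefficient $\theta$. If $|\sum_{t\in J}e(P(t))|\ge\eta Y$ for an interval $J$ of at most $Y$ integers, then $\|q\theta\|\le\eta^{-O_d(1)}Y^{-d}$ for some positive integer $q\le\eta^{-O_d(1)}$.
\end{lemma}

\begin{lemma}\label{hua}
Let $k\ge1$, and let $\psi$ be an additive character of $\cO/\fp^k$ which is non-trivial on $\fp^{k-1}$. Let $P\in\cO_\fp[t]$ have degree at most $d$, and suppose that one of its non-constant coefficients is a unit. Then $\E_{t\in\cO/\fp^k}\psi(P(t))\ll(\Nm\fp^k)^{\eps-1/d}$.
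\end{lemma}

Next is Green's removal lemma \cite[Theorem 1.5]{Gre2}.

\begin{lemma}\label{removal}
For $k\ge3$ and $\eps>0$ there exists $\eta>0$ with the following property. If $B_1,\ldots,B_k$ are subsets of a finite abelian group $G$, and $b_1+\cdots+b_k=0$ has at most $\eta|G|^{k-1}$ solutions with $b_i\in B_i$, then all solutions can be destroyed by deleting at most $\eps|G|$ elements from each $B_i$.
\end{lemma}

Let $\kappa$ be the residue of $\zeta_K$ at $1$. If $\cX=\cP$, put $\Lambda(x)=\kappa\log\Nm x$ for $x\in\cP$, and $\Lambda(x)=0$ otherwise. If $\cX=\cO$, put $\Lambda=1$. Write $\Lambda(A)=\sum_{x\in A}\Lambda(x)$. The following is a special case of the main theorem of Kai \cite{Kai}, with the negligible contribution of prime powers removed. The case $t=1$ follows from the case $t=2$ by taking two copies of the form in separate variables.

\begin{thm}[Kai]\label{kai}
Let $\cX=\cP$. Let $\psi_1,\ldots,\psi_t\in\cO[y_1,\ldots,y_k]$ have degree one, with linear parts that are pairwise independent over $K$. For any convex body $B\subseteq V^k$,
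\[
\sum_{\by\in\cO^k\cap XB}\ \prod_{i\le t}\Lambda(\psi_i(\by))=\Big(\vol(B)\prod_\fp\beta_\fp+o(1)\Big)X^{nk},
\]
where $\beta_\fp$ is $(1-1/\Nm\fp)^{-t}$ times the proportion of $\by\in(\cO/\fp)^k$ at which no $\psi_i$ vanishes.
\end{thm}

Split an admissible class $\xi+\fq$ into classes modulo a rational integer. For either choice of $\cX$, and any convex body $B\subseteq V$, we obtain
\begin{equation}\label{pnt}
\Lambda\big(XB\cap(\xi+\fq)\big)=(\vol(B)+o(1))X^n/\varphi(\fq).
\end{equation}
We have $\Lambda\ll L$ on $[X]$, and $\Lambda\gg L$ at all but $O(X^{2/3})$ elements of $\cX\cap[X]$. Hence $|\cX\cap[X]|\asymp X^n/L$, and every admissible class has positive density in $\cX$.

Finally, define $T$ by $s_0(d)=2T+1$, and note that $T\ge d$.

\begin{lemma}\label{mean}
The equation $\sum_{i\le T}(h(x_i)-h(y_i))=0$ has $O(X^{n(2T-d)+\eps})$ solutions in $[X]$.
\end{lemma}

\begin{proof}
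Suppose first that $T=d(d+1)/2$. Wooley \cite[\S15]{Woo} proved that the system
\[
\sum_{i\le T}(x_i^j-y_i^j)=m_j\qquad(1\le j\le d)
\]
has $O(X^{nT+\eps})$ solutions in $[X]$ when all $m_j$ vanish. By orthogonality and the triangle inequality, this bound holds for all $m_j$. In our equation there are $O(X^{n(T-d)})$ choices of $m_1,\ldots,m_{d-1}$, and these determine $m_d$.

For $T=2^{d-1}$ we use the proof of Hua's lemma. Put $g(\alpha)=\sum_{x\in[X]}e_K(\alpha h(x))$. For $1\le j<d$, Weyl differencing gives
\[
|g(\alpha)|^{2^j}\ll X^{n(2^j-j-1)}\sum_{m\in\cO}r_j(m)e_K(\alpha m).
\]
Here $r_j(m)$ counts certain $x,u_1,\ldots,u_j\in[2X]$ with $m=u_1\cdots u_jP_{\bu}(x)$, where $P_{\bu}\in\cO[x]$ has degree exactly $d-j$. Thus $r_j(0)\ll X^{nj}$, and $r_j(m)\ll X^\eps$ for $m\ne0$. Multiplying by $|g|^{2^j}$ and integrating over $\T_\cO$ gives
\[
\int|g|^{2^{j+1}}\ll X^{n(2^j-j-1)}\Big(X^{nj}\int|g|^{2^j}+X^{n2^j+\eps}\Big).
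\]
As $\int|g|^2\ll X^n$, induction yields $\int|g|^{2^j}\ll X^{n(2^j-j)+\eps}$ for $1\le j\le d$.
\end{proof}

\subsection{Necessary conditions}

\begin{proof}[Proof of necessity in Theorems \ref{thmA} and \ref{thmB}]
Put $H=ah-b$, and suppose that the equation is partition regular over $\cO_S^m$. For $\fp\notin S$, colouring by residue classes modulo $\fp^k$ produces a zero of $H$ modulo $\fp^k$. By compactness, $H$ has a zero in $\cO_\fp^m$. Over $\cP$ the same argument gives a zero in $\cO_\fp^\times$, because a class containing two non-associate primes is coprime to $\fp$.

Suppose that $a=0$, so that \eqref{rado} holds. If $b\ne0$, take a $\Q$-linear map $\lambda:K\to\R$ with $\lambda(b)=1/2$. Divide $\R/\Z$ into arcs of length less than $1/(2s)$, and colour $\bx$ by the list of arcs containing the numbers $\lambda(a_ih(\bx))$. A monochromatic solution would give
\[
\frac12=\Big\|\sum_i\big(\lambda(a_ih(\bx_i))-\lambda(a_ih(\bx_1))\big)\Big\|<\frac12.
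\]
Hence $b=0$.

If $a\ne0$, then the equation reads $\sum_ia_iH(\bx_i)=0$, and we use Rado's colouring. Choose a prime $\fp$ dividing no non-zero subset sum of the $a_i$, and a uniformiser $\pi$. Give the zeros of $H$ one colour, and colour every other $\bx$ by the residue of $\pi^{-\ord_\fp H(\bx)}H(\bx)$ modulo $\fp$. In a non-trivial monochromatic solution no $H(\bx_i)$ vanishes. If $I$ is the set of $i$ minimising $\ord_\fp H(\bx_i)$, then $\fp$ divides $\sum_{i\in I}a_i$. This proves \eqref{rado}.

Lastly, suppose that \eqref{main} is density regular, and let $t\in\cO$ be non-zero. For all but finitely many $\fp$, the class $t+\fp$ has positive density in $\cX$, so $\fp\mid H(t)$. Thus $H$ vanishes identically, and $a=b=0$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorems \ref{thmA} and \ref{thmB} given Theorem \ref{thmC}]
The density statement is immediate. For the others, put $H=ah-b$ if $a\ne0$. If $a=0$, then the hypotheses give $b=0$, and we put $H=h-h(1,\ldots,1)$. In both cases $H$ has the local zeros named in the theorem, and the equation is equivalent to $\sum_ia_iH(\bx_i)=0$. Theorem \ref{thmA} now follows from the Chinese remainder theorem.

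For Theorem \ref{thmB}, consider an $r$-colouring of $\cO_S^m$. Choose $\bu\in\cO^m$ at which the degree $d$ part of $H$ takes a value $\ell\ne0$, and let $Q$ be given by Theorem \ref{thmC}. Let $D\in\cO$ generate a large power of the product of those $\fp\in S$ which divide $Q$. The polynomial $H_D(\by)=D^dH(\by/D)$ has coefficients in $\cO$, and has the same degree $d$ part as $H$. If $\fp\in S$, then $\ord_\fp H_D(\mathbf 0)\ge\ord_\fp Q$. If $\fp\notin S$, then $H_D$ has a zero in $\cO_\fp^m$. Hence $Q\mid H_D(\bz)$ for some $\bz\in\cO^m$.

The polynomial $t\mapsto H_D(\bz+t\bu)$ has degree $d$ and leading coefficient $\ell$, and its value at $0$ is divisible by $Q$. We apply Theorem \ref{thmC} to it, giving $t\in\cO$ the colour of $(\bz+t\bu)/D$.
\end{proof}

\subsection{A mixed counting theorem}
Fix the data $K,d,s,\ell,a_i$ of Theorem \ref{thmC} and a set $I$ as in \eqref{rado}. Then $|I|\ge2$, and we may assume that $1\in I$. For $A,C\subseteq[X]$, let $\mathcal N(A,C)$ be the sum of $\Lambda(x_1)\cdots\Lambda(x_s)$ over the solutions to \eqref{homog} with $x_i\in A$ for $i\in I$ and $x_i\in C$ for $i\notin I$.

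\begin{thm}\label{mixed}
Given $r\in\N$ and $\delta>0$, there exist $Q\in\N$ and $c>0$ with the following property. Let $h\in\cO[x]$ have degree $d$ and leading coefficient $\ell$, suppose that $Q\mid h(z)$ for some $z$ admissible for $Q$, and let $X$ be large. Let $A_1,\ldots,A_r\subseteq[X]$ satisfy $\Lambda(A_l)\ge\delta X^n$. Then every $r$-colouring of $\cX\cap[X]$ has a class $C$ such that
\[
\Lambda(C)\ge cX^n,\qquad\mathcal N(A_l,C)\ge cX^{n(s-d)}\quad(1\le l\le r).
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{thmC} given Theorem \ref{mixed}]
We first discard trivial solutions. There are $O(X^{n+\eps})$ pairs in $[X]$ which are associates or have the same value of $h$. With $g$ as in the proof of Lemma \ref{mean}, H\"older's inequality bounds the number of solutions containing such a pair by
\[
\ll X^{n+\eps}\int|g|^{s-2}\ll X^{n(s-2T)+\eps}\Big(\int|g|^{2T}\Big)^{1-1/(2T)}\ll X^{n(s-d-1/2)+2\eps}.
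\]
Since $\Lambda\ll L$, it therefore suffices to show that $\mathcal N(A,A)\gg X^{n(s-d)}$, where $A$ is the dense set in (DR) and some colour class in (PR).

In (DR) we have $\Lambda(A)\gg X^n$. Apply Theorem \ref{mixed} to $h-h(1)$, with $z=1$ and $I=\{1,\ldots,s\}$.

For (PR), write $Q(\delta)$ and $c(\delta)$ for the constants in Theorem \ref{mixed}. Choose $\delta_0>0$ so that $\Lambda([X])\ge r\delta_0X^n$, and put $\delta_{j+1}=\min\{\delta_j,c(\delta_j)\}$ and $Q=\prod_{j<r}Q(\delta_j)$. Let $\cK_j$ be the set of colour classes $C$ with $\Lambda(C)\ge\delta_jX^n$. These sets are non-empty and increasing, so $\cK_j=\cK_{j+1}$ for some $j<r$. Apply Theorem \ref{mixed} with the members of $\cK_j$ as the sets $A_l$. The resulting class $C$ belongs to $\cK_{j+1}$, so it is one of the $A_l$.
\end{proof}

\section{The \texorpdfstring{$W$}{W}-trick}\label{sec3}

\subsection{Charts}
Let $w$ be large, and let $\cW$ be the set of prime ideals lying above the rational primes $p\le w$. We assume that $\cW$ contains all prime factors of $\ell$. A \emph{chart} is a pair $(\xi,\fq)$, where $\fq$ is an ideal whose set of prime factors is $\cW$, and $\xi\in\cO$ is admissible for $\fq$. The ratio $c_w=\varphi(\fq)/\Nm\fq$ is the same for all charts. The \emph{content} of a chart is the ideal
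\[
\fL=\sum_{j=1}^d\frac{h^{(j)}(\xi)}{j!}\,\fq^j.
\]
Then $\ell\fq^d\subseteq\fL\subseteq\fq$, so all prime factors of $\fL$ lie in $\cW$. Expanding $h$ about $\xi$ shows that
\begin{equation}\label{period}
h(x)-h(x')\in q\fL\qquad(q\in\N,\quad x,x'\in\xi+\fq,\quad x-x'\in q\fq).
\end{equation}
The chart is \emph{linear} if $\ord_\fp h'(\xi)<\ord_\fp\fq$ for all $\fp\in\cW$. In that case the term $j=1$ of $\fL$ has strictly smaller order than the others at each $\fp\in\cW$.

\begin{lemma}\label{choose}
Given $\delta>0$, there exist $\eta=\eta(\delta)>0$ and $k=k(w,\delta)\in\N$ with the following property. Put $\fq_0=\prod_{\fp\in\cW}\fp^{2k+1}$, and let $(z,\fq_0)$ be a chart with content $\fL$. If $A\subseteq[X]$ and $\Lambda(A)\ge\delta X^n$, then there are a linear chart $(\xi,\fq)$ with content $\fL$ and a set $A'\subseteq A\cap(\xi+\fq)$ such that
\[
\varphi(\fq)\Lambda(A')\ge\delta X^n/2,\qquad\min_v|x_v|\ge\eta X\quad(x\in A').
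\]
\end{lemma}

\begin{proof}
By \eqref{pnt}, if $\eta$ is small then the $x\in[X]$ with $\min_v|x_v|<\eta X$ have total weight at most $\delta X^n/4$.

Call $x$ \emph{good} if it is admissible for $\fq_0$ and $\ord_\fp h'(x)\le k$ for all $\fp\in\cW$. Factorise $h'$, whose leading coefficient is $d\ell$, over $\overline{K_\fp}$. If $\ord_\fp h'(x)>k$, then $x$ is close to one of the roots, and so lies in one of at most $d-1$ classes modulo $\fp^{\lfloor(k-\ord_\fp(d\ell))/d\rfloor}$. By \eqref{pnt}, we can therefore choose $k$, independently of the lower coefficients of $h$, so that the elements of $[X]$ which are not good have weight at most $\delta X^n/4$.

For good $\xi$, put $\fq(\xi)=\fL\prod_{\fp\in\cW}\fp^{-\ord_\fp h'(\xi)}$. As $\fL\subseteq\fq_0$, we have $\ord_\fp\fq(\xi)\ge k+1$ for $\fp\in\cW$. Thus $(\xi,\fq(\xi))$ is a linear chart with content $\fL$, and the orders $\ord_\fp h'$ are constant on $\xi+\fq(\xi)$. These classes partition the good elements, so the sum of $1/\varphi(\fq(\xi))$ over them is at most $1$. The pigeonhole principle completes the proof.
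\end{proof}

\subsection{The weight function}
Put $R=X^\rho$, where $\rho\in(0,1/20)$ is small in terms of $K$ and $d$. If $\cX=\cO$, let $\nu=1$. If $\cX=\cP$, fix a smooth $\chi:\R\to\R$ supported on $[-1,1]$ with $\chi(0)=1$, put $c_\chi=\int_0^\infty\chi'(u)^2\dd u$, and let
\[
\nu(x)=\frac{\kappa c_w\log R}{c_\chi}\bigg(\sum_{\fd\mid x}\mu(\fd)\chi\Big(\frac{\log\Nm\fd}{\log R}\Big)\bigg)^2+c_w\Lambda(x)1_{\Nm x\le R}.
\]
For $x$ in a chart with $|x|\ll X$, we have
\begin{equation}\label{majorant}
c_w\Lambda(x)\ll\nu(x)\ll X^\eps.
\end{equation}
Apart from its final term, $\nu(x)$ has the form $\sum_{\fd\mid x}\lambda_\fd$, where $\lambda_\fd=0$ for $\Nm\fd>R^2$ and $\sum_\fd|\lambda_\fd|\ll R^2\log R$. This is also true when $\nu=1$.

Given a chart $(\xi,\fq)$ with content $\fL$, and a cutoff $\Phi$, define $\vartheta:\fL\to[0,\infty)$ by
\[
\vartheta(m)=\frac{\Nm\fq}{X^n}\sum_{\substack{x\in\xi+\fq\\h(x)-h(\xi)=m}}\Phi(x/X)\nu(x).
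\]
The final term of $\nu$ contributes $O(X^{-1/2})$ to $\sum_m\vartheta(m)$. We write
\[
Z=X^{nd}/\Nm\fL.
\]
Thus $|\fL\cap[X^d]|\asymp Z$, and a ball of radius $X^{-d}$ in $\T_\fL$ has measure $\asymp1/Z$.

\section{Exponential sums}\label{sec4}

Fix a chart and a cutoff. For $\gamma\in K$, let $\fa_\gamma=\{t\in\cO:t\gamma\in\fL^*\}$, and define
\[
G(\gamma)=\sum_\fd\lambda_\fd\,\E_{x\in\xi+\fq}\,1_{\fd\mid x}\,e_K\big(\gamma(h(x)-h(\xi))\big),\qquad
J(\beta)=\int_V\Phi(t)e_K(\beta\ell t^d)\dd t.
\]
Here $\E$ is the mean of a periodic function. The \emph{major arcs} consist of the points
\begin{equation}\label{major}
\alpha=\gamma+\beta,\qquad\gamma\in K,\quad\Nm\fa_\gamma\le X^{1/10},\quad|\beta|\le X^{1/10-d}.
\end{equation}

\begin{prop}\label{arcs}
If \eqref{major} holds, then $\hat\vartheta(\alpha)=G(\gamma)J(X^d\beta)+O(X^{-1/2})$. Outside the major arcs, $|\hat\vartheta(\alpha)|\le X^{-\rho}$.
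\end{prop}

\begin{proof}
We have $\hat\vartheta=\sum_\fd\lambda_\fd S_\fd+O(X^{-1/2})$, where $S_\fd$ is obtained by replacing $\nu(x)$ with $1_{\fd\mid x}$.

Assume \eqref{major}, and put $q=\Nm(\fa_\gamma\fd)\le X^{1/10}R^2$. By \eqref{period}, the function averaged in the definition of $G(\gamma)$ is constant on classes modulo $q\fq$. On each class we compare the sum of $\Phi(x/X)e_K(\beta(h(x)-h(\xi)))$ with the integral of $\Phi(x/X)e_K(\beta\ell x^d)$. The difference between these two functions and the gradient of the second are both $O(X^{\eps-9/10})$. The total error is $O(R^{4}X^{2\eps-4/5})$, which is acceptable.

Now suppose that $|\hat\vartheta(\alpha)|>1/R$. Then $|S_\fd(\alpha)|\ge R^{-4}$ for some $\fd$ with $k:=\Nm(\fd\fq)\le R^3$. The $(d-1)$th difference of $x^d$ is $d!\,x$ plus a rational number, so there are $u_1,\ldots,u_n\in\cO$ whose $d$th powers form a $\Q$-basis of $K$. Fix $i$, and split the range of summation into lines $x_0+\Z ku_i$. On some line, the sum of $\Phi(x/X)e_K(\alpha h(x))$ has size $\gg R^{-4}X/k$. After partial summation, Lemma \ref{weyl} applies with $\theta=k^d\Tr(\alpha\ell u_i^d)$. Multiplying together the resulting denominators and $k^d$, we find a positive integer $q\le R^{O(1)}$ with
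\[
\|q\Tr(\alpha\ell u_i^d)\|\le R^{O(1)}X^{-d}\qquad(1\le i\le n).
\]
The exponents here depend only on $K$ and $d$. It follows that $|\alpha-\gamma|\le R^{O(1)}X^{-d}$, where $q\gamma$ lies in the lattice dual to $\sum_i\Z\ell u_i^d$. A bounded multiple of that lattice lies in $\cO^*\subseteq\fL^*$, so $\Nm\fa_\gamma\le R^{O(1)}$. As $\rho$ is small, \eqref{major} holds.
\end{proof}

\begin{lemma}\label{local}
We have
\[
J(\beta)\ll\prod_v(1+|\beta_v|)^{-n_v/d},\qquad G(\gamma)\ll(\Nm\fa_\gamma)^{\eps-1/d},\qquad G(0)=1+O(1/w).
\]
If the chart is linear and $\fa_\gamma$ has a prime factor in $\cW$, then $G(\gamma)=0$.
\end{lemma}

\begin{proof}
The integral $J$ factorises over the places $v$. After a smooth dyadic decomposition, two integrations by parts bound the contribution of $|t_v|\asymp2^{-j}$ by $O(2^{-jn_v}(1+2^{-jd}|\beta_v|)^{-2})$. Summing over $j$ gives the first estimate.

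Write $\fa=\fa_\gamma$. For each $\fp$, choose generators $q_\fp$ of $\fq\cO_\fp$ and $l_\fp$ of $\fL\cO_\fp$. By the definition of content,
\[
P_\fp(t)=\big(h(\xi+q_\fp t)-h(\xi)\big)/l_\fp
\]
lies in $\cO_\fp[t]$, has no constant term, and has a unit coefficient. The character $e_K(\gamma\,\cdot)$ of $\fL/\fa\fL$ is a product of local characters. If $\ord_\fp\fa=k\ge1$, then its component at $\fp$ is $l_\fp u\mapsto\psi_\fp(u)$, with $\psi_\fp$ as in Lemma \ref{hua}. If $k=0$, put $\psi_\fp=1$. Then
\[
U_\fp:=\E_{t\in\cO_\fp}\psi_\fp(P_\fp(t))\ll(\Nm\fp^k)^{\eps-1/d}.
\]
If the chart is linear and $\fp\in\cW$, then $P_\fp(t)$ is a unit multiple of $t$ modulo $\fp$. It therefore permutes $\cO/\fp^k$, and $U_\fp=0$ when $k\ge1$. For $\nu=1$ we have $G(\gamma)=\prod_{\fp\mid\fa}U_\fp$. The lemma follows in this case, since a constant raised to the number of prime factors of $\fa$ is $O((\Nm\fa)^\eps)$.

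For the sieve weight we use the standard computation, as presented in \cite{CFZ}. Write $\chi(u)=\int_\R\phi(y)e^{-(1+iy)u}\dd y$ with $\phi$ rapidly decreasing, and put
\[
\omega=\frac{1+iy}{\log R},\qquad\omega'=\frac{1+iy'}{\log R},\qquad
\tau_\fp=\Nm\fp^{-\omega}+\Nm\fp^{-\omega'}-\Nm\fp^{-\omega-\omega'}.
\]
Expanding the square, and using the Chinese remainder theorem, gives the absolutely convergent expression
\begin{equation}\label{euler}
G(\gamma)=\frac{\kappa c_w\log R}{c_\chi}\iint\phi(y)\phi(y')\prod_\fp(U_\fp-\tau_\fp U_\fp')\dd y\dd y',
\end{equation}
where $U_\fp'=\E_{t\in\cO_\fp}1_{\fp\mid\xi+q_\fp t}\,\psi_\fp(P_\fp(t))$. For $\fp\in\cW$ we have $U_\fp'=0$ by admissibility, which proves the assertion about linear charts.

For $\fp\notin\cW$, the variable in $U'_\fp$ is restricted to $t=t_0+\pi t'$, where $\pi$ is a uniformiser. Some non-constant coefficient of $P_\fp(t_0+\pi t')$ has order at most $d$. Lemma \ref{hua} if $k>d$, and the trivial bound otherwise, now give
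\[
U_\fp'\ll(\Nm\fp)^{-1}(\Nm\fp)^{k\eps-(k-d)/d}=(\Nm\fp^k)^{\eps-1/d}.
\]
Also $U_\fp'=1/\Nm\fp$ if $k=0$, and $|1-\tau_\fp/\Nm\fp|\ge1/2$. So the product in \eqref{euler} is $O((\Nm\fa)^{2\eps-1/d}|\Pi|)$, and equals $\Pi$ when $\gamma=0$, where
\[
\Pi=\prod_{\fp\notin\cW}\Big(1-\frac{\tau_\fp}{\Nm\fp}\Big)=(1+O(1/w))\frac{\zeta_\cW(1+\omega+\omega')}{\zeta_\cW(1+\omega)\zeta_\cW(1+\omega')}.
\]
Here $\zeta_\cW$ is $\zeta_K$ without the Euler factors at $\cW$. We always have $\Pi\ll(\log R)^3$, so the decay of $\phi$ lets us restrict to $|y|,|y'|\le\sqrt{\log R}$. In that range $\zeta_\cW(1+\omega)\sim\kappa c_w/\omega$, whence
\[
\kappa c_w(\log R)\,\Pi=(1+O(1/w))\frac{(1+iy)(1+iy')}{2+iy+iy'}.
\]
The last fraction is absolutely integrable against $\phi(y)\phi(y')$, with integral $c_\chi$. Both estimates for $G$ follow.
\end{proof}

\section{Fourier decay}\label{sec5}

\begin{lemma}\label{decay}
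Suppose that the chart is linear, and that each $\Phi_v$ vanishes near $0$. Then there is a function $M:\fL\to[0,\infty)$, supported on $|m|\ll X^d$, such that $M\ll1/Z$ and $\|\hat\vartheta-\hat M\|_\infty\ll w^{-1/(2d)}$.
\end{lemma}

\begin{proof}
The map $t\mapsto\ell t^d$ is a local diffeomorphism near the support of $\Phi$. The image of $\Phi(t)\dd t$ therefore has a smooth, compactly supported density $\Psi$. Its Fourier transform is $J$, which is thus rapidly decreasing. Put $M(m)=\Psi(m/X^d)/Z$. By Poisson summation,
\[
\hat M(\alpha)=\sum_{\gamma\in\fL^*}J(X^d(\alpha-\gamma)).
\]
If $\alpha\in\beta+\fL^*$ with $|\beta|\le X^{1/10-d}$, then both $\hat M(\alpha)$ and $\hat\vartheta(\alpha)$ equal $J(X^d\beta)+O(1/w)$. Otherwise $\hat M(\alpha)=o(1)$, and any representation \eqref{major} has $\fa_\gamma\ne\cO$. By Lemma \ref{local}, either $G(\gamma)=0$ or $\Nm\fa_\gamma>w$. Proposition \ref{arcs} then gives $\hat\vartheta(\alpha)\ll w^{-1/(2d)}$.
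\end{proof}

The duality argument of Gowers \cite{Gow} and of Reingold, Trevisan, Tulsiani and Vadhan \cite{RTTV} turns this into a dense model.

\begin{lemma}\label{model}
In the setting of Lemma \ref{decay}, let $\eps>0$, and let $w$ be large in terms of $\eps$. If $0\le f\le\vartheta$, then there exists $0\le g\le M$ with $\|\hat f-\hat g\|_\infty\le\eps$.
\end{lemma}

\begin{proof}
Suppose not. By the minimax theorem, some convex combination $F$ of functions $\re(\zeta e_K(\alpha\,\cdot))$, with $|\zeta|=1$, satisfies $\langle f-g,F\rangle>\eps$ for all $0\le g\le M$. Taking $g=M1_{F>0}$ gives $\langle\vartheta-M,\max\{F,0\}\rangle>\eps$. Since $\vartheta$ and $M$ have bounded mass, the Weierstrass theorem supplies a polynomial $P$, independent of $F$ and $w$, with $\langle\vartheta-M,P(F)\rangle>\eps/2$. However, each power of $F$ is a combination of characters whose coefficients have absolute sum at most $1$. The left side is therefore $O_P(w^{-1/(2d)})$, a contradiction.
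\end{proof}

\section{Restriction estimates}\label{sec6}

The next estimate holds for every chart and cutoff. Its proof adapts Bourgain's argument for the squares \cite{Bou}.

\begin{prop}\label{restriction}
If $p>2T$ and $|f|\le\vartheta$, then $\int_{\T_\fL}|\hat f|^p\ll1/Z$.
\end{prop}

\begin{proof}
We have $\|\hat f\|_\infty\le\hat\vartheta(0)\ll1$. By orthogonality, \eqref{majorant} and Lemma \ref{mean},
\[
\int|\hat f|^{2T}\le\int|\hat\vartheta|^{2T}\ll X^\eps/Z
\]
for every $\eps>0$. For any fixed $\rho'>0$, the set on which $|\hat f|\le X^{-\rho'}$ therefore makes an acceptable contribution. As $p>2d$, we can choose $u>d$ and $\sigma>0$ with $2u(1+\sigma)<p$. By dyadic summation, it suffices to find $\rho'>0$ such that $E=\{\alpha:|\hat f(\alpha)|>\eta\}$ has measure
\begin{equation}\label{level}
|E|\ll\eta^{-2u(1+\sigma)}/Z\qquad(X^{-\rho'}\le\eta\le1).
\end{equation}

Choose $\zeta:E\to\mathbb C$ of modulus one with $\zeta\hat f=|\hat f|$. By Cauchy--Schwarz,
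\[
\eta^2|E|^2\le\Big|\sum_mf(m)\int_E\zeta(\alpha)e_K(\alpha m)\dd\alpha\Big|^2\le\hat\vartheta(0)\iint_{E^2}|\hat\vartheta(\alpha-\alpha')|.
\]
H\"older's inequality then gives
\begin{equation}\label{TT}
\eta^{2u}|E|^2\ll\iint_{E^2}|\hat\vartheta(\alpha-\alpha')|^u.
\end{equation}

The function $F_0(\beta)=\prod_v(1+|\beta_v|)^{-n_vu/d}$ is integrable. Convolve it with a non-zero, non-negative Schwartz function whose Fourier transform is supported on $|t|\le1$. This gives an integrable $F\gg F_0$ whose Fourier transform is supported there too. Let $B=\lceil2/\sigma\rceil+1$ and $1\le Y\le X^{\rho/B}$. By Proposition \ref{arcs} and Lemma \ref{local},
\[
|\hat\vartheta|^u\ll W+\frac1Y,\qquad\text{where}\quad
W(\alpha)=\sum_{\Nm\fa\le Y}\frac1{\Nm\fa}\sum_{\gamma\in\fa^{-1}\fL^*}F(X^d(\alpha-\gamma)).
\]
For $m\in\fL$, the sum of $e_K(\gamma m)$ over $\gamma\in\fa^{-1}\fL^*/\fL^*$ equals $\Nm\fa$ if $m\in\fa\fL$, and vanishes otherwise. The $m$th Fourier coefficient of $W$ is therefore
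\[
\ll Z^{-1}\tau(m)1_{|m|\le X^d},\qquad\text{where}\quad\tau(m)=\#\{\fa:\Nm\fa\le Y,\ m\in\fa\fL\}.
\]
Moreover,
\[
\sum_{|m|\le X^d}\tau(m)^B\ll\sum_{\Nm\fa_1,\ldots,\Nm\fa_B\le Y}\Big(1+\frac Z{\Nm(\fa_1\cap\cdots\cap\fa_B)}\Big)\ll Y^B+Z\prod_{\Nm\fp\le Y}\Big(1+\frac{O(1)}{\Nm\fp}\Big),
\]
which is $O(ZY)$. So the sum of $\tau(m)$ over those $|m|\le X^d$ with $\tau(m)>Y^\sigma$ is $O(Z/Y)$. For these $m$ we bound the Fourier coefficients of $1_E$ by $|E|$, and for the others we use Parseval's identity. From \eqref{TT} we obtain
\[
\eta^{2u}|E|^2\ll Y^\sigma|E|/Z+|E|^2/Y.
\]
If $\rho'$ is small, we may take $Y$ to be a large constant multiple of $\eta^{-2u}$. This proves \eqref{level}.
\end{proof}

\section{The transference principle}\label{sec7}

For a chart $(z,\fq_0)$ and $\theta_1,\ldots,\theta_N\in V$, define the polynomial Bohr set
\[
\cB(\theta_1,\ldots,\theta_N;\sigma)=\{x\in z+\fq_0:|x|\le\sigma X,\ \|\Tr(\theta_ih(x))\|\le\sigma\ \text{for all }i\}.
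\]
The following bound will be proved in \S\ref{sec8}.

\begin{thm}\label{bohr}
Let $N\in\N$ and $0<\sigma<1/2$. There exist $D,w_0\in\N$ and $\Delta\in(0,1)$, depending only on $K,d,\ell,N,\sigma$, with the following property. Let $w\ge w_0$, let $(z,\fq_0)$ be a chart with $h(z)\in D\ell\fq_0^d$, and let $X$ be large. Then for all $\theta_1,\ldots,\theta_N\in V$,
\[
\varphi(\fq_0)\,\Lambda\big(\cB(\theta_1,\ldots,\theta_N;\sigma)\big)\ge\Delta X^n.
\]
\end{thm}

We also need two facts about the large spectrum of a dense function.

\begin{lemma}\label{spectrum}
Let $g_1,\ldots,g_r:\fL\to[0,\infty)$ be supported on $|m|\ll X^d$, with $g_l\ll1/Z$ and $\sum_mg_l(m)\gg1$. Put
\[
F_l(\alpha)=\prod_{i\in I}\hat g_l(a_i\alpha),\qquad\Omega(\eps)=\{\alpha\in\T_\fL:\max_l|\hat g_l(a_1\alpha)|\ge\eps\}.
\]
Then $\int|F_l|\ll1/Z$. There are also $c_0,\eps_0\gg1$ such that, for $0<\eps\le\eps_0$,
\begin{enumerate}
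\item[(i)] $\Omega(\eps)$ is covered by $O(\eps^{-n-2})$ balls of radius $X^{-d}$;
\item[(ii)] $\re\int_{\Omega(\eps)}F_l\ge c_0/Z$ for each $l$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\hat g_l\ll1$, and $\int|\hat g_l|^2\ll1/Z$ by Parseval. This gives the first claim. For (i), take a maximal $X^{-d}$-separated subset of $\Omega(\eps)$. Each $\hat g_l$ has Lipschitz constant $O(X^d)$, so the points of this subset are the centres of disjoint balls of measure $\gg\eps^n/Z$ on which $\sum_l|\hat g_l(a_1\alpha)|^2\ge\eps^2/4$. Parseval now bounds their number.

If $|I|=2$, then $F_l(\alpha)=|\hat g_l(a_1\alpha)|^2$. This is non-negative, and is $\gg1$ on a ball about $0$ of measure $\gg1/Z$, which proves (ii).

If $|I|\ge3$, then the complement of $\Omega(\eps)$ contributes $O(\eps/Z)$, so it suffices to show that $\int F_l\gg1/Z$. There is a set $B$ with $|B|\gg Z$ on which $g_l\gg1/Z$. Let $G=\fL/q\fL$, where $q$ is an integer close to a large constant multiple of $Z^{1/n}$. Then $|G|\asymp Z$, the sets $a_iB$ embed in $G$, and a sum $\sum_{i\in I}a_im_i$ with $m_i\in B$ vanishes in $G$ only if it vanishes in $\fL$. The $|B|$ tuples $(a_im)_{i\in I}$ have sum zero, and no two agree in any coordinate. By Lemma \ref{removal}, the equation $\sum_{i\in I}a_im_i=0$ has $\gg Z^{|I|-1}$ solutions in $B$. Orthogonality gives $\int F_l\gg1/Z$.
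\end{proof}

\begin{proof}[Proof of Theorem \ref{mixed} given Theorem \ref{bohr}]
We specify $w$ and $Q$ during the proof, since none of the implied constants depends on them. Take $\eta$ and $\fq_0$ from Lemma \ref{choose}. We will ensure that $Q\in\ell\fq_0^d$. Then $(z,\fq_0)$ is a chart, and its content $\fL$ contains $Q$ and $h(z)$.

\smallskip\noindent\emph{Dense models.}
Fix a cutoff $\Phi$ with each $\Phi_v$ equal to $1$ on $\eta\le|t_v|\le1$ and vanishing near $0$. For each $l$, Lemma \ref{choose} gives a linear chart $(\xi_l,\fq_l)$ with content $\fL$, and a set $A_l'\subseteq A_l$. Put
\[
f_l(m)=c_1\frac{\varphi(\fq_l)}{X^n}\,\Lambda\big(\{x\in A_l':h(x)-h(\xi_l)=m\}\big).
\]
By \eqref{majorant}, we can choose $1\ll c_1\le1$ so that $f_l$ is at most the weight $\vartheta$ of this chart. Also $\sum_mf_l(m)\ge c_1\delta/2$. Let $g_l$ be the model for $f_l$ given by Lemma \ref{model}, with an accuracy $\eps_*\le c_1\delta/4$ to be chosen. The $g_l$ satisfy the hypotheses of Lemma \ref{spectrum}, with constants independent of $\eps_*$.

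\smallskip\noindent\emph{Parameters.}
Let $\sigma>0$ be a small constant, and put $j_*=\lceil1/\sigma\rceil$. Starting from $\eps_0$, which we may assume is at most $c_1\delta/4$, define $\eps_0>\eps_1>\cdots>\eps_{j_*}$ as follows. Given $\eps_j$, let $N_j$ bound the number of balls in Lemma \ref{spectrum}(i). Let $D_j,w_j,\Delta_j$ be the constants of Theorem \ref{bohr} for $sN_j$ frequencies and radius $\sigma$. Choose $\eps_{j+1}<\eps_j$ with
\begin{equation}\label{gap}
\eps_{j+1}^{1/2}\le\sigma(\Delta_j/r)^s.
\end{equation}
Put $\eps_*=\eps_{j_*}$, take $w\ge\max_jw_j$ large enough for Lemma \ref{model}, and set $Q=\Nm(\ell\fq_0^d)\prod_jD_j$. None of these choices involves the lower coefficients of $h$.

The sets $\Omega_j=\Omega(\eps_j)$ increase with $j$. By the pigeonhole principle, some $j<j_*$ satisfies
\begin{equation}\label{annulus}
\sum_l\int_{\Omega_{j+1}\setminus\Omega_j}|F_l|\ll\sigma/Z.
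\end{equation}

\smallskip\noindent\emph{The colour class.}
Cover $\Omega_j$ by $N_j$ balls of radius $X^{-d}$, and lift their centres to points $\theta\in V$. Let $\cB$ be the Bohr set of radius $\sigma$ whose frequencies are all the products $a_i\theta$. By Theorem \ref{bohr}, some colour class $C$ has
\[
U:=\varphi(\fq_0)X^{-n}\Lambda(C\cap\cB)\ge\Delta_j/r.
\]
This gives the required lower bound for $\Lambda(C)$. Define a function of mass $U$ on $\fL$ by
\[
u(m)=\varphi(\fq_0)X^{-n}\Lambda\big(\{x\in C\cap\cB:h(x)=m\}\big).
\]
By \eqref{majorant}, a translate of $u$ is $O(\vartheta)$, where $\vartheta$ is formed from $(z,\fq_0)$ and a cutoff equal to $1$ on $|t|\le1$. Since $s-1/2>2T$, Proposition \ref{restriction} and Parseval give
\begin{equation}\label{moments}
\int\big(|\hat f_l|+|\hat g_l|+|\hat u|\big)^{s-1/2}\ll1/Z.
\end{equation}

\smallskip\noindent\emph{The count.}
Fix $l$, and consider
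\[
\mathcal I=\int_{\T_\fL}\prod_{i\in I}\hat f_l(a_i\alpha)\prod_{i\notin I}\hat u(a_i\alpha)\dd\alpha.
\]
Replace the factors $\hat f_l$ by $\hat g_l$ one at a time, and then restrict to $\Omega_{j+1}$. Each error is the integral of a product of $s$ factors, one of which is at most $\eps_{j+1}$ in size. We extract the square root of that factor, and apply H\"older's inequality with \eqref{moments}, to get
\[
\mathcal I=\int_{\Omega_{j+1}}F_l(\alpha)\prod_{i\notin I}\hat u(a_i\alpha)\dd\alpha+O(\eps_{j+1}^{1/2}/Z).
\]
Let $\alpha\in\Omega_j$, so that $\alpha\in\theta+\beta+\fL^*$ for one of the centres $\theta$ and some $|\beta|\le X^{-d}$. Every $x\in\cB$ has $h(x)\in\fL$, $|h(x)|\ll\sigma X^d$ and $\|\Tr(a_i\theta h(x))\|\le\sigma$. Hence $\hat u(a_i\alpha)=(1+O(\sigma))U$. On $\Omega_{j+1}\setminus\Omega_j$ we use $|\hat u|\le U$ and \eqref{annulus}. Together with \eqref{gap}, this shows that
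\[
\mathcal I=U^{s-|I|}\Big(\int_{\Omega_{j+1}}F_l+O(\sigma/Z)\Big),
\]
with an implied constant independent of $\sigma$. As $\sigma$ is small, Lemma \ref{spectrum}(ii) gives $\mathcal I\ge c_0(\Delta_j/r)^s/(2Z)$.

By orthogonality, $\mathcal I$ is a weighted count of solutions to
\[
\sum_{i\in I}a_i(h(x_i)-h(\xi_l))+\sum_{i\notin I}a_ih(x_i)=0,
\]
which is \eqref{homog} because of \eqref{rado}. Since $\varphi(\fq_l),\varphi(\fq_0)\le\Nm\fL\le Q^n$, we have $\mathcal I\le(Q/X)^{ns}\mathcal N(A_l,C)$. Finally $Z\le X^{nd}$, so $\mathcal N(A_l,C)\ge cX^{n(s-d)}$ for a suitable $c>0$.
\end{proof}

\section{Polynomial Bohr sets}\label{sec8}

\subsection{Exponential sums over primes}
On a chart, polynomial phases cannot distinguish the primes from the integers. The next lemma is trivial when $\cX=\cO$.

\begin{lemma}\label{primes}
For any chart $(\xi,\fq)$ and cutoff $\Phi$, we have
\[
\frac{\Nm\fq}{X^n}\sum_{x\in\xi+\fq}\Phi(x/X)\big(c_w\Lambda(x)-1\big)e_K(\alpha h(x))\ll w^{-1/2^{d+1}}\qquad(\alpha\in V).
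\]
\end{lemma}

\begin{proof}
The class $\xi+\fq$ is a union of charts to the modulus $q=\Nm\fq$, so we may assume that $\fq=q\cO$. Let $Y$ be a large constant multiple of $X/q$, and put $F(y)=(c_w\Lambda(\xi+qy)-1)1_{|y|\le Y}$. Consider the Gowers sum
\[
\Sigma=\sum_{y\in\cO}\ \sum_{\bu\in\cO^{d+1}}\ \prod_{\omega\in\{0,1\}^{d+1}}F(y+\omega\cdot\bu).
\]
Expand the product, and apply Theorem \ref{kai} to each term, on the convex body defined by $|y+\omega\cdot\bu|\le Y$ for all $\omega$. The factors $\beta_\fp$ with $\fp\in\cW$ cancel the powers of $c_w$. For $\fp\notin\cW$ the forms $q(y+\omega\cdot\bu)$ are pairwise independent modulo $\fp$, so $\beta_\fp=1+O(\Nm\fp^{-2})$. Up to sign, every term is therefore $1+O(1/w)$ times the volume of the body. The signs sum to zero, whence $\Sigma\ll Y^{n(d+2)}/w$.

Applying Cauchy--Schwarz $d+1$ times now gives $\sum_yF(y)e(P(y))\ll w^{-1/2^{d+1}}Y^n$ for every real polynomial $P$ on $V$ of degree at most $d$. Fourier inversion expresses $\Phi$ as an absolutely convergent integral of linear phases, and the lemma follows.
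\end{proof}

\subsection{Proof of Theorem \ref{bohr}}
For a large integer $k$, depending on $N$ and $\sigma$, write
\[
P(t_1,\ldots,t_N)=\prod_{i\le N}\cos^{2k}(\pi t_i)-\cos^{2k}(\pi\sigma)=\sum_{\bk\in\cK}p_\bk\,e(k_1t_1+\cdots+k_Nt_N),
\]
where $\cK=\{-k,\ldots,k\}^N$. The product has non-negative Fourier coefficients with sum $1$, and its constant term is at least $(2k+1)^{-N}$. Thus $p_{\mathbf 0}>0$, all $p_\bk$ are non-negative, and $\sum p_\bk\le1$. Also $P\le1$ everywhere, and $P\le0$ if $\|t_i\|>\sigma$ for some $i$. Put $\alpha_\bk=\sum_ik_i\theta_i$.

Fix a cutoff $\Phi$ supported on $|t|\le1$ with $\int\Phi=1$. For $q\in\N$ and $\eta>0$, let
\[
B(q,\eta)=\{x\in z+q\fq_0:|x|\le\eta X\},\qquad
\E_{q,\eta}F=\frac{\Nm(q\fq_0)}{(\eta X)^n}\sum_{x\in z+q\fq_0}\Phi\Big(\frac x{\eta X}\Big)F(x).
\]
Say that $\bk$ is \emph{settled} on $B(q,\eta)$ if $\re e_K(\alpha_\bk h(x))\ge0$ throughout this set. Beginning with $(q,\eta)=(1,\sigma)$, we shrink the set until every unsettled $\bk\in\cK$ satisfies
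\begin{equation}\label{stop}
|\E_{q,\eta}\,e_K(\alpha_\bk h)|\le p_{\mathbf 0}/4.
\end{equation}

Suppose that \eqref{stop} fails for an unsettled $\bk$. Let $\fL$ be the content of $(z,q\fq_0)$, which is a chart provided that $q\le w$. Apply Proposition \ref{arcs} and Lemma \ref{local} to it, with $\nu=1$ and with $\eta X$ in place of $X$. We obtain
\[
\alpha_\bk=\gamma+\beta,\qquad q':=\Nm\fa_\gamma\le C_0,\qquad|\beta|\le C_0(\eta X)^{-d},
\]
where $C_0\in\N$ depends only on $K,d,\ell,N,\sigma$. Replace $(q,\eta)$ by $(qq',\eta\eta')$, where $\eta'\in(0,1)$ is fixed with $2nC_0|\ell|(\eta')^d\le1/4$.

Let $x$ lie in the new set. By \eqref{period}, we have $h(x)-h(z)\in q'\fL$. Provided that $(qq')^d\mid D$, we also have
\[
h(z)\in q'\ell(q\fq_0)^d\subseteq q'\fL.
\]
Since $q'\gamma\in\fL^*$, it follows that $e_K(\gamma h(x))=1$. Moreover, $|h(x)|\le2|\ell|(\eta\eta'X)^d$, so $|\Tr(\beta h(x))|\le1/4$. Thus $\bk$ is now settled, and all previously settled vectors remain so.

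The process stops after at most $|\cK|$ steps, so $q$ never exceeds $q_*=C_0^{|\cK|}$. Both provisos above are therefore met if we take $D=(q_*!)^d$ and $w_0\ge q_*$. Only finitely many pairs $(q,\eta)$ can occur, so the required size of $X$ does not depend on the $\theta_i$.

Put $F(x)=P(\Tr(\theta_1h(x)),\ldots,\Tr(\theta_Nh(x)))$. For the final pair, the term $\bk=\mathbf 0$ contributes $p_{\mathbf 0}+o(1)$ to $\E_{q,\eta}F$. The other settled terms have non-negative real part, and by \eqref{stop} the unsettled terms contribute at most $p_{\mathbf 0}/4$ in absolute value. By Lemma \ref{primes}, if $w_0$ is large then
\[
\E_{q,\eta}(c_w\Lambda F)\ge\tfrac34p_{\mathbf 0}-O(w^{-1/2^{d+1}})-o(1)\ge\tfrac12p_{\mathbf 0}.
\]
On $B(q,\eta)$, the function $F$ is at most the indicator function of $\cB=\cB(\theta_1,\ldots,\theta_N;\sigma)$. As $c_w\Nm(q\fq_0)=q^n\varphi(\fq_0)$, we conclude that
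\[
\varphi(\fq_0)\Lambda(\cB)\ge\frac{p_{\mathbf 0}\,\eta^n}{2q^n\|\Phi\|_\infty}X^n.
\]
Since $q\le q_*$ and $\eta\ge\sigma(\eta')^{|\cK|}$, this proves the theorem. \qed

\end{document}
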